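# A short proof of the Majid–Williams theorem on connections on Poisson principal bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Majid and Williams proved that every connection on a Poisson principal bundle deforms, to first order, to an equivariant bimodule connection given by explicit formulas. Their proof verifies the formulas and relies on a classification of bicovariant contravariant connections on the structure group. We deduce the whole theorem, formulas included, from one direct sum decomposition of the deformed 1-forms. The proof is self-contained, uses no Poisson–Lie theory, and works under weaker hypotheses.

## 1. Introduction

### What was known

The main theorem of Majid and Williams [1, Theorem 6.2] is stated in Section 2. It gives the first-order corrections $\Gamma$ and $\varsigma$ to the covariant derivative and the generalised braiding of a principal connection. The only earlier proof I know is the original one, which has four parts.

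1. The vertical components of two terms of $\Gamma$ are shown to cancel.
2. A Leibniz identity for $\Gamma$ is checked by expanding both sides, using the Poisson action condition.
3. Equivariance of $\Gamma$ is checked by a computation with third-order differential operators. The leftover terms cancel by the Lie bialgebra characterisation of bicovariance [1, Theorem 3.5]. That theorem extends a result of Majid and Tao [7] and rests in turn on [1, Lemma 3.1 and Proposition 3.2].
4. A separate result [1, Lemma 6.1] turns these identities into a bimodule connection. There the bimodule property of the braiding is called "a tedious calculation", and its details are omitted.

### What is new

We construct the connection instead of verifying it. The components of the connection form generate a left submodule $V$ of the deformed 1-forms. It is a complement to the horizontal forms, because it is one classically. Both summands are invariant left submodules, so projecting the exterior derivative along $V$ gives an equivariant connection. Expanding the projection gives exactly the formulas of [1].

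Horizontality, the left Leibniz rule and equivariance thus hold by construction. The computations in parts 2 and 3 disappear, together with the bicovariance theorem and its supporting results. The calculation omitted in part 4 takes one line. No result of [1] is used. Section 4 shows that the same proof needs only a weak consequence of the transversality axiom.

### Sources of ideas

The description of a connection on a quantum principal bundle as an equivariant left-module projection is due to Brzeziński and Majid [2]; see also [4, Chapter 5]. Carotenuto and Ó Buachalla [5, Theorem 3.1] obtain a bimodule connection by projecting the Leibniz rule, assuming that the projection is also right-linear over the base. Step 3 below follows that pattern without the assumption.

In [1, Remark 6.4], offered "purely as motivation", $\Gamma$ is extracted from a hypothetical quantum principal bundle by deforming the antipode and the Maurer–Cartan form. Our observation is that the projection can be defined by its image and kernel alone. It then exists unconditionally, and neither the group nor its calculus has to be deformed.

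## 2. The theorem

Let $X\to M=X/G$ be a principal bundle, and let $e_1,\dots,e_n$ be a basis of the Lie algebra $\mathfrak g$ of $G$. Repeated indices are summed. Write $L_\xi$ and $\iota_\xi$ for the Lie derivative and contraction along the fundamental vector field of $\xi\in\mathfrak g$, and abbreviate $L_i=L_{e_i}$, $\iota_i=\iota_{e_i}$. Put

$$P=C^\infty(X),\qquad A=C^\infty(M)\subset P,\qquad \Omega=\Omega^1(X),\qquad H=\{\tau\in\Omega:\iota_\xi\tau=0\text{ for all }\xi\}.$$

Thus $H$ is the module of horizontal forms. We have $L_\xi A=0$, $dA\subset H$ and $L_\xi H\subset H$.

### Poisson principal bundles

In a Poisson principal bundle [1, Definition 5.1], $X$ has a Poisson bracket $\{p,q\}=\pi(dp,dq)$. The group $G$ is a Poisson–Lie group with cobracket $\delta\xi=\delta^1_\xi\otimes\delta^2_\xi$ (sum understood), and its action is a Poisson action. It carries a bicovariant Poisson-compatible contravariant connection, encoded by constants $\Xi^*(e_k)=\Xi_k^{ij}\,e_i\otimes e_j$.

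Finally, there is a bilinear map $D:\Omega\times\Omega\to\Omega$, written $\hat\nabla^X$ in [1], such that

$$D_{p\eta}\tau=pD_\eta\tau,\qquad D_\eta(p\tau)=pD_\eta\tau+\pi(\eta,dp)\,\tau, \tag{D1}$$

$$D_{dp}\,dq-D_{dq}\,dp=d\{p,q\}, \tag{D2}$$

$$L_\xi D_\eta\tau=D_{L_\xi\eta}\tau+D_\eta L_\xi\tau+(\iota_{\delta^1_\xi}\eta)\,L_{\delta^2_\xi}\tau, \tag{D3}$$

$$\iota_kD_\eta\tau=\pi(\eta,d\,\iota_k\tau)+\Xi_k^{ij}\,(\iota_i\eta)(\iota_j\tau). \tag{D4}$$

These say that $D$ is a contravariant connection which is Poisson-compatible, covariant and transversal. We use only these four identities.

### The first-order deformation

We work over $\mathbb C[\lambda]/(\lambda^2)$, which is the meaning of "semiclassical order" in [1]. For a vector space $W$, put $W_\lambda=W\oplus\lambda W$. All maps are extended $\lambda$-linearly. The deformed products are

$$p*q=pq+\tfrac\lambda2\{p,q\},\qquad p\bullet\tau=p\tau+\tfrac\lambda2D_{dp}\tau,\qquad \tau\bullet p=p\tau-\tfrac\lambda2D_{dp}\tau .$$

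In a term that already has a factor $\lambda$, deformed and classical products agree.

### Connections

A $\mathfrak g$-valued 1-form $\beta=\beta^i\otimes e_i$ is *equivariant* if

$$L_\xi\beta^i\otimes e_i+\beta^i\otimes[\xi,e_i]=0\qquad\text{for all }\xi\in\mathfrak g.$$

In particular, each $L_\xi\beta^i$ is then a linear combination of the $\beta^j$ with constant coefficients.

A *connection form* (a "spin connection" in [1]) is an equivariant $\omega$ with $(\iota_\xi\omega^i)e_i=\xi$. Its horizontal projection $h:\Omega\to H$ and its covariant derivative $\nabla:P\to H$ are

$$h\tau=\tau-(\iota_k\tau)\,\omega^k,\qquad \nabla p=h\,dp=dp-(L_ip)\,\omega^i .$$

**Theorem** ([1, Theorem 6.2]). *Let $\omega$ be a connection form on a Poisson principal bundle, and let $\alpha$ be an equivariant $\mathfrak g$-valued 1-form with all $\alpha^i\in H$. For $p\in P$ and $\tau\in H$ put*

$$\Gamma(p)=\Xi_k^{ij}(L_iL_jp)\,\omega^k-D_{dL_ip}\,\omega^i-(L_ip)\,\alpha^i,\qquad \varsigma(\tau)=-D_{L_i\tau}\,\omega^i ,$$

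*and let $\nabla^\bullet=\nabla+\frac\lambda2\Gamma$ and $\sigma=\mathrm{id}+\lambda\varsigma$. Then the following hold.*

**(a)** *$\Gamma$ and $\varsigma$ take values in $H$.*

**(b)** *$\Gamma$ and $\nabla^\bullet$ are equivariant: they commute with every $L_\xi$.*

**(c)** *$(\nabla^\bullet,\sigma)$ is a bimodule connection. That is, for $a\in A$, $p\in P$ and $\tau\in H_\lambda$,*

$$\nabla^\bullet(a*p)=da\bullet p+a\bullet\nabla^\bullet p, \tag{1}$$

$$\nabla^\bullet(p*a)=(\nabla^\bullet p)\bullet a+\sigma(p\bullet da), \tag{2}$$

$$\sigma(a\bullet\tau)=a\bullet\sigma(\tau),\qquad \sigma(\tau\bullet a)=\sigma(\tau)\bullet a. \tag{3}$$

The coefficients of $\lambda$ in (1) and (2) give the Poisson-level identities of [1, Lemma 6.1]:

$$\Gamma(ap)-a\Gamma(p)=D_{da}\nabla p-D_{dp}\,da-\nabla\{a,p\}=\varsigma(p\,da).$$

## 3. Proof

We first restate (D1)–(D3) in terms of the deformed products. This is their usual interpretation; compare [3], [6] and [1, Remark 4.3].

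$$p\bullet(q\bullet\tau)=(p*q)\bullet\tau, \tag{R1}$$

$$d(p*q)=dp\bullet q+p\bullet dq, \tag{R2}$$

$$L_\xi(p\bullet\tau)=(L_\xi p)\bullet\tau+p\bullet L_\xi\tau+\tfrac\lambda2\,(L_{\delta^1_\xi}p)\bullet L_{\delta^2_\xi}\tau. \tag{R3}$$

All three are clear modulo $\lambda$. By (D1), the coefficient of $\lambda/2$ on each side of (R1) is $pD_{dq}\tau+qD_{dp}\tau+\{p,q\}\tau$. The coefficient of $\lambda/2$ in (R2) is (D2), and in (R3) it is (D3) with $\eta=dp$.

Taking $\tau\in H$ and then $\tau=\omega^j$ in (D4) gives

$$D_\eta H\subset H, \tag{4}$$

$$\iota_kD_\eta\,\omega^j=\Xi_k^{ij}\,\iota_i\eta . \tag{5}$$

By (4), $H_\lambda$ is closed under left and right $\bullet$-multiplication by $P_\lambda$.

### Step 1. The splitting

Put $\theta^i=\omega^i+\frac\lambda2\alpha^i$ and

$$V=\{f_i\bullet\theta^i:\ f_1,\dots,f_n\in P_\lambda\}.$$

Consider the map

$$H_\lambda\oplus P_\lambda^{\,n}\to\Omega_\lambda,\qquad(\tau,f)\mapsto\tau+f_i\bullet\theta^i.$$

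It has the form $\Phi_0+\lambda\Phi_1$, where $\Phi_0(\tau,f)=\tau+f_i\omega^i$ is the classical isomorphism. It is therefore invertible, with inverse $\Phi_0^{-1}-\lambda\Phi_0^{-1}\Phi_1\Phi_0^{-1}$. Hence

$$\Omega_\lambda=H_\lambda\oplus V .$$

Let $h_\bullet$ be the projection onto $H_\lambda$ along $V$. It is $\lambda$-linear and equals $h$ modulo $\lambda$, so $h_\bullet(\lambda\tau)=\lambda\,h\tau$.

Both summands are stable under every left multiplication $p\,\bullet$ and every $L_\xi$. We already know this for $H_\lambda$. For $V$ it follows from (R1) and (R3), since $\theta$ is equivariant and so the linear span of the $\theta^i$ is $\mathfrak g$-stable. Therefore

$$h_\bullet(p\bullet\tau)=p\bullet h_\bullet\tau,\qquad h_\bullet L_\xi=L_\xi h_\bullet . \tag{6}$$

### Step 2. The connection is $h_\bullet\circ d$

By the definitions of $\nabla$, $\bullet$ and $\theta$,

$$dp=\nabla p+(L_ip)\bullet\theta^i-\tfrac\lambda2\big(D_{dL_ip}\,\omega^i+(L_ip)\,\alpha^i\big).$$

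The first term lies in $H$ and the second in $V$, so

$$h_\bullet\,dp=\nabla p-\tfrac\lambda2\big(h\,D_{dL_ip}\,\omega^i+(L_ip)\,\alpha^i\big). \tag{7}$$

By (5) we have $h\,D_{dL_jp}\,\omega^j=D_{dL_jp}\,\omega^j-\Xi_k^{ij}(L_iL_jp)\,\omega^k$. So (7) says precisely that

$$\nabla^\bullet=h_\bullet\circ d .$$

Consequently $\nabla^\bullet$ takes values in $H_\lambda$. It commutes with $L_\xi$, because $d$ and $h_\bullet$ do. Taking coefficients of $\lambda$ gives the same two properties for $\Gamma$. Also $\varsigma(H)\subset H$, by (5) and $L_iH\subset H$. This proves (a) and (b).

### Step 3. The Leibniz rules

Apply $h_\bullet$ to $d(a*p)=da\bullet p+a\bullet dp$. Since $da\bullet p\in H_\lambda$, equation (6) gives (1).

For (2), let $v=dp-\nabla^\bullet p$. Then $v\in V$ and $v\equiv(L_ip)\,\omega^i$ modulo $\lambda$. Using (D1) and $L_i(p\,da)=(L_ip)\,da$, we get

$$v\bullet a=a\bullet v-\lambda D_{da}\big((L_ip)\,\omega^i\big)=a\bullet v-\lambda\{a,L_ip\}\,\omega^i+\lambda\,\varsigma(p\,da).$$

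The first two terms on the right lie in $V$, so $h_\bullet(v\bullet a)=\lambda\,\varsigma(p\,da)$. Now apply $h_\bullet$ to

$$d(p*a)=(\nabla^\bullet p)\bullet a+p\bullet da+v\bullet a .$$

The result is $\nabla^\bullet(p*a)=(\nabla^\bullet p)\bullet a+p\bullet da+\lambda\,\varsigma(p\,da)$, which is (2).

Finally, $\varsigma$ is $A$-linear, by (D1) and $L_iA=0$. Since $\lambda^2=0$,

$$\sigma(a\bullet\tau)=a\bullet\tau+\lambda a\,\varsigma(\tau)=a\bullet\sigma(\tau),\qquad \sigma(\tau\bullet a)=\tau\bullet a+\lambda a\,\varsigma(\tau)=\sigma(\tau)\bullet a .$$

This is (3), and the theorem is proved. ∎

## 4. Weaker hypotheses

The constants $\Xi_k^{ij}$ served only to write the answer without the projection $h$. Keeping $h$ gives a more general statement.

**Corollary.** *Let $X\to M$ be any principal $G$-bundle, $\pi$ any bivector field on $X$, and $\delta:\mathfrak g\to\mathfrak g\otimes\mathfrak g$ any linear map. Suppose that $D$ satisfies (D1)–(D3) and that $D_\eta H\subset H$ for all $\eta$. Then, for $\omega$ and $\alpha$ as in the theorem, conclusions (a)–(c) hold with*

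$$\Gamma(p)=-h\,D_{dL_ip}\,\omega^i-(L_ip)\,\alpha^i,\qquad \varsigma(\tau)=-h\,D_{L_i\tau}\,\omega^i .$$

*Proof.* Step 1 and equation (7) do not use (5), and (7) gives $\nabla^\bullet=h_\bullet\circ d$ for this $\Gamma$. In Step 3, the same expansion of $v\bullet a$ gives $h_\bullet(v\bullet a)=-\lambda\,h\,D_{L_i(p\,da)}\,\omega^i$. This equals $\lambda\,\varsigma(p\,da)$ for the present $\varsigma$, which is again $H$-valued and $A$-linear. The rest is unchanged. ∎

The condition $D_\eta H\subset H$ is strictly weaker than (D4). For example, take $X=\mathbb R^2$ with coordinates $(x,t)$, let $G=\mathbb R$ translate $t$, and put

$$\pi=0,\qquad\delta=0,\qquad D_\eta\tau=x\,\eta(\partial_t)\,\tau(\partial_t)\,dt .$$

Then (D1)–(D3) hold and $D_\eta H=0$. But (D4) would force the constant $\Xi_1^{11}$ to equal the function $x$.
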